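\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\ddc}{dd^c}
\newcommand{\merto}{\dashrightarrow}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A Second Main Theorem for Rational Mappings]
{A Second Main Theorem for Rational Mappings and Exceptional Sets in
Complex Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the pre-image of a linear subspace under a rational mapping is
nearly equidistributed unless the subspace is very close to an algebraic
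hypersurface of prescribed degree in the Grassmannian. The estimate contains
the equidistribution theorem of Russakovskii and Shiffman. For the iterates of
any dominant rational mapping of $\PP^n$ with dynamical degrees
$\lambda_\ell>\lambda_{\ell-1}$, it yields a defect relation in codimension
$\ell$, and along subsequences it replaces their pluripolar exceptional set by
a countable union of hypersurfaces. We prove that in general neither the
countable union nor the passage to a subsequence can be avoided.
\end{abstract}
\maketitle

\section{Introduction}

In Nevanlinna theory, the first main theorem shows that the deficient values
of a meromorphic function form a set of capacity zero. The second main
theorem, which takes ramification into account, shows that they are countable.
For sequences of rational mappings, a result of the first kind was proved in
all codimensions by Russakovskii and Shiffman \cite{RS}, following work of
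Sodin \cite{So} in one variable. In this paper we prove a result of the second
kind and apply it to complex dynamics.

Let $\G=\G(\ell,m)$ be the Grassmannian of linear subspaces of codimension
$\ell$ in $\PP^m$, where $1\le\ell\le\min(n,m)$, and let $\omega$ denote the
Fubini--Study form of mass one. For a rational mapping $P:\PP^n\merto\PP^m$,
let $\delta_\ell(P)$ be the mass of $P^*\omega^\ell$. The main theorem of
\cite{RS} reads as follows:

\medskip
{\it If $P_k:\PP^n\merto\PP^m$ are rational mappings and $a_k>0$ satisfy
$\sum\delta_{\ell-1}(P_k)/a_k<\infty$, then
$a_k^{-1}(P_k^*[W]-P_k^*\omega^\ell)\to0$ for all $W\in\G$ outside a
pluripolar set.}
\medskip

It is asked in \cite[\S2]{RS} whether, for the pre-images of points under the
iterates of a rational mapping, the exceptional set is algebraic. The question
makes sense in every codimension, and much is now known about it. For
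holomorphic self-maps of $\PP^n$, Liu, Yang and You \cite{LYY} have recently
proved the conjecture of Dinh and Sibony \cite{DS2}; in particular, the
exceptional subspaces lie in a proper algebraic subset of $\G$. For rational
self-maps with large topological degree, the exceptional points lie in a
countable union of subvarieties (Guedj \cite{Gu2}), and in a single subvariety
once the forward orbits of the indeterminacy sets are discarded (Dinh,
Nguy\^en and Truong \cite{DNT}). Dinh \cite{Di1} obtained a countable union
for sequences of multivalued mappings with finite fibers whose normalized
postcritical currents converge. Hypersurfaces can be treated by volume
estimates \cite{Gu1}. The theorem of \cite{RS} has itself been extended to
meromorphic transforms by Dinh and Sibony \cite{DS1}. For arbitrary rational
mappings and $1<\ell<n$, however, we know of no earlier result giving
algebraic information on the exceptional set.

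To state our results, we measure the failure of equidistribution by
$$\Delta_P(W)=\sup\left\{|(P^*[W]-P^*\omega^\ell,\phi)|:\ \phi\mbox{ a real
test form},\ \|\phi\|_{\mathcal C^2}\le1\right\}.$$
This is defined when $W$ is {\it admissible}, that is, when the graph of $P$
meets $\PP^n\times W$ properly. We let $g_\ell(P)$ be the geometric genus of
the curve cut out on a generic $\ell$-plane of $\PP^n$ by the pre-image of a
generic subspace of codimension $\ell-1$ (see Section~\ref{s-notation}), and
we put
$$\gamma_\ell(P)=g_\ell(P)+\delta_\ell(P).$$
A {\it normalized form} of degree $N$ is a section $s$ of $\mathcal O_\G(N)$
whose Fubini--Study norm $|s|$ has maximum $1$. Its zero set is called a
hypersurface of degree $N$.

\begin{theorem}\label{th1}
There is a constant $C=C(n,m)$ with the following property. For every rational
mapping $P:\PP^n\merto\PP^m$, every $\ell$ and every integer $N\ge1$, there is
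a normalized form $s$ of degree $N$ on $\G(\ell,m)$ such that
$$\Delta_P(W)\le C\left[\frac{\gamma_\ell(P)}{N}+\delta_{\ell-1}(P)
\left(1+\frac1N\log\frac1{|s(W)|}\right)\right]$$
for all admissible $W$.
\end{theorem}

Taking $N$ large, one recovers the theorem of \cite{RS} in full
(Section~\ref{s-exceptional}). Keeping $N$ fixed, one obtains algebraic
exceptional sets. For a sequence of mappings, ``admissible'' will mean
admissible for every term. A property holds for {\it very general} $W$ if it
holds outside a countable union of proper algebraic subvarieties.

\begin{cor}\label{cor1}
Let $P_k:\PP^n\merto\PP^m$ be rational mappings, and let $a_k>0$ satisfy
$\gamma_\ell(P_k)\le a_k$ and $\delta_{\ell-1}(P_k)/a_k\to0$. Then every
subsequence has a further subsequence for which there are hypersurfaces
$Z_N\subset\G$ of degree $N$, $N=1,2,\dots$, with
$$\limsup\ \Delta_{P_k}(W)/a_k\le C/N\qquad\mbox{for all admissible }
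W\notin Z_N.$$
In particular, along this subsequence
$a_k^{-1}(P_k^*[W]-P_k^*\omega^\ell)\to0$ for very general $W$.
\end{cor}

The natural normalization is $a_k\asymp\delta_\ell(P_k)$, and then the
corollary requires $\gamma_\ell=O(\delta_\ell)$. This holds if $\ell=1$, since
$g_1=0$, and for holomorphic mappings, by the adjunction formula. Example~2
below shows that the requirement cannot be weakened. Our second result is that
it always holds in dynamics.

Let $P_k$ be the $k$-th iterate of a dominant mapping $P:\PP^n\merto\PP^n$,
and let $\lambda_j=\lim\delta_j(P_k)^{1/k}$ be the dynamical degrees. We write
$$\epsilon_k(W)=\frac{\Delta_{P_k}(W)}{\delta_\ell(P_k)},\qquad
\rho_k=\frac{\delta_\ell(P_k)}{\delta_{\ell-1}(P_k)}.$$
If $\lambda_\ell>\lambda_{\ell-1}$, then $\rho_k$ grows exponentially, and
$\epsilon_k\to0$ outside a pluripolar set by \cite{RS}.

\begin{theorem}\label{th2}
Let $P:\PP^n\merto\PP^n$ be a dominant rational mapping with
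$\lambda_\ell>\lambda_{\ell-1}$. Then $\gamma_\ell(P_k)=O(\delta_\ell(P_k))$,
and there is a constant $C_P$ such that:
\begin{itemize}
\item[\rm i)] for all $k,N\ge1$ there is a normalized form $s$ of degree $N$
such that $\epsilon_k(W)\le C_P/N$ for all admissible $W$ with
$|s(W)|\ge e^{N-\rho_k}$;
\item[\rm ii)] for every $N\ge1$, the admissible $W$ with
$\liminf_k\epsilon_k(W)>C_P/N$ lie in a hypersurface of degree $N$;
\item[\rm iii)] every subsequence of $\{P_k\}$ has a further subsequence along
which $\epsilon_k(W)\to0$ for very general $W$;
\item[\rm iv)] if $\ell=1$, the whole sequence $\epsilon_k(W)$ tends to $0$
for very general $W$.
\end{itemize}
\end{theorem}

Statement (ii) is the defect relation. We assume neither algebraic stability
nor the existence of a Green current. For $\ell=n$ the conclusion of (iv) is
the result of \cite{Gu2} quoted above, so one might expect it in every
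codimension. This is false:

\begin{theorem}\label{th3}
Let $\ell\ge2$ and $n\ge\ell+3$. There is a dominant rational mapping
$P:\PP^n\merto\PP^n$ with $\lambda_\ell>\lambda_{\ell-1}$ such that the
admissible $W\in\G(\ell,n)$ for which
$\delta_\ell(P_k)^{-1}(P_k^*[W]-P_k^*\omega^\ell)$ does not tend weakly to $0$
are not contained in any countable union of proper algebraic subvarieties.
\end{theorem}

Thus the subsequence in (iii) cannot be omitted. Nor can ``very general'' be
replaced by ``outside a proper subvariety'', by Example~1 below, which answers
the question of \cite{RS} in the negative.

The work closest to Theorem~\ref{th1} is \cite[Th.~3.1]{Di1}, which
essentially contains the last assertion of Corollary~\ref{cor1} for $\ell=n$.
As in that paper, we use the inverse branches of Briend and Duval \cite{BD}.
Here they are applied to slices, on discs whose radius depends on $P$ and $W$.
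The radius is controlled by a polynomial, which is constructed by the $L^2$
method of Bombieri \cite{Bo} and Demailly \cite{De}. The genus bound in
Theorem~\ref{th2} has two-dimensional predecessors in \cite{Du,DDG}, and its
proof uses a recursive inequality of Xie \cite{Xi}. The construction for
Theorem~\ref{th3} starts from plane birational mappings whose indeterminacy
points are linked by an irrational rotation, a device found in \cite{Fa,DG}.

%%%%%%%%%%%%%%%%%%
\section{Examples and open questions}\label{s-examples}

\noindent{\it Example 1.} Consider the mapping of $\PP^2$ given by
$$P[x:y:t]=[y^2:\ x^2+y^2+yt:\ (x+y)t].$$
Its only indeterminacy point is $p=[0:0:1]$, where the components have linear
parts $0,\ y,\ x+y$. Hence $P=\pi_2\circ\pi_1^{-1}$, where $\pi_1$ is the
blow-up of $p$, with exceptional curve $E$, and $\pi_2$ is a morphism defined
by the ample class $2H-E$. Thus $\pi_2$ is finite and
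$\delta_2(P)=3>2=\delta_1(P)$. By \cite[Th.~1.3]{RS}, the measures
$3^{-k}P_k^*[W]$ converge to a fixed measure $\mu$ for all points $W$ outside
a pluripolar set, and $\mu$ has no atoms \cite{Gu2}. Since $\pi_2$ is finite,
every point is admissible, and $P_k^*[W]=(\pi_{1*}\pi_2^*)^k[W]$ by
continuity.

We have $\pi_2^{-1}(p)\subset E$, so $P^*[p]=3[p]$. Let
$Z_0=\pi_2(E)=\{x=0\}$, and let the curve $Z_{j+1}$ be the strict image of
$Z_j$. If $W\in Z_j$, then $P_{j+1}^*[W]\ge[p]$, and therefore
$$3^{-k}P_k^*[W]\ge3^{-j-1}[p]\qquad\mbox{for all }k>j.$$
So every point of $\bigcup Z_j$ is exceptional, along every subsequence.

We check that there are infinitely many distinct $Z_j$. On the invariant line
$t=0$ the mapping is $[x:y]\mapsto[y^2:x^2+y^2]$. The orbit of $[0:1:0]\in
Z_0$ continues with $[1:1],[1:2],[4:5],\dots$, and it is infinite because these
pairs of positive integers are coprime and increase. The curve $Z_j$ contains
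the $j$-th point of the orbit, so it is never the line $x+y=0$. By induction
it is never the line $t=0$ either. Hence each $Z_j$ contains only finitely
many points of the orbit. Thus the exceptional set is Zariski dense, and it is
not algebraic. (Forward orbits of totally invariant sets play a similar role
for polynomial correspondences \cite{Di2}.)

\medskip\noindent{\it Example 2.} Let $e_k$ be positive integers tending to
infinity arbitrarily slowly, and let $d_k=2^ke_k$. Choose a Cantor set
$K\subset[0,1]$ which, for each $k$, is covered by $e_k$ subintervals of
$[0,1]$ of length $2^{-d_k}$. Let $Q_k$ be a monic polynomial of degree $e_k$
with one root in each of these intervals, and put
$$P_k(x,y)=\left(x^{d_k},\ Q_k(x^{d_k})\,y^{d_k}\right).$$
Then $\delta_1(P_k)=(e_k+1)d_k$ and $\delta_2(P_k)=d_k^2$. The pre-image of a
generic line is a $d_k$-sheeted cover of the $x$-axis branched over at most
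$(e_k+1)d_k+1$ points, so $\gamma_2(P_k)=O(e_k\delta_2(P_k))$.

The pre-images of a point $(X,Y)$ with $|X|>2$, $Y\ne0$ equidistribute on the
unit torus. By \cite{RS}, the same is then true of $P_k^*\omega^2$. But
$|Q_k|\le2^{-d_k}$ on $K$. So if $X\in K$ is not a root of any $Q_k$ and
$Y\neq0$, all the pre-images of $(X,Y)$ satisfy $|y|\ge2|Y|^{1/d_k}$. These
points are exceptional along every subsequence, and no countable union of
curves contains them.

\medskip
Theorems~\ref{th2} and~\ref{th3} leave the following cases undecided:

{\it If $\ell\ge2$ and $n-\ell$ equals $1$ or $2$, can the subsequence be
omitted in Theorem~\ref{th2}(iii)?}

%%%%%%%%%%%%%%%%%%
\section{Notation and terminology}\label{s-notation}

We use $d^c=(4\pi\sqrt{-1})^{-1}(\partial-\bar\partial)$, and we write
$q=n-\ell$ and $D=\dim\G$. ``Generic'' means outside a proper algebraic
subvariety. Grassmannians carry their invariant probability measures. The
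letter $C$ denotes constants which may change from line to line. They depend
only on $n$ and $m$, except that when we iterate a mapping $P$ they may also
depend on $P$.

Let $X$ be a desingularization of the graph of $P$, with projections
$\pi_1,\pi_2$ to $\PP^n,\PP^m$. Then
$P^*\omega^j=\pi_{1*}\pi_2^*\omega^j$, and $\delta_0(P)=1$. A generic $W$ is
admissible. For admissible $W$, the current $P^*[W]$ is the projection to
$\PP^n$ of the intersection cycle of the graph with $\PP^n\times W$. It is
positive, has mass $\delta_\ell(P)$, and depends continuously on $W$, so it
agrees with the current of \cite[\S3]{RS} whenever the latter is defined. Its
average over $W$ is $P^*\omega^\ell$. In particular,
$\Delta_P\le C\delta_\ell(P)$, and $\Delta_P$ is lower semicontinuous on the
set of admissible $W$.

If $\delta_\ell(P)=0$, then $\Delta_P=0$, and we set $g_\ell(P)=0$. We assume
from now on that $\delta_\ell(P)>0$; then also $\delta_{\ell-1}(P)\ge1$. Let
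$L\subset\PP^n$ be a generic $\ell$-plane and $V\subset\PP^m$ a generic
subspace of codimension $\ell-1$. Since $\pi_2$ is generically finite on
$\pi_1^{-1}(L)$, Bertini's theorems show that
\begin{equation}\label{curve}
\Gamma=\pi_1^{-1}(L)\cap\pi_2^{-1}(V)
\end{equation}
is a smooth connected curve, cut out transversally. Its genus does not depend
on $X$, and this is $g_\ell(P)$.

For $W\in\G$, regarded as a subspace of $\C^{m+1}$, the graphs of linear maps
$Z:W\to W^\perp$ give a chart $\C^D\subset\G$ centered at $W$. Any two such
charts differ by a unitary transformation. In each of them the K\"ahler form
$\omega_\G$ of the Pl\"ucker embedding is $\ddc\varrho$, where
$\varrho=\log\det(1+Z^*Z)$. A closed positive $(1,1)$-current $T$ on $\G$ has
{\it degree} $a$ if it is cohomologous to $a\omega_\G$. For $0<r\le1$ we define
the counting functions
$$n_T(W,r)=r^{2-2D}\int_{|Z|<r}T\wedge(\ddc|Z|^2)^{D-1},\qquad
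J_T(W,r)=\int_r^1n_T(W,t)\,\frac{dt}t.$$
The function $n_T(W,r)$ is nondecreasing and left-continuous in $r$, and it is
at most $C\deg T$. If $T$ is smooth near $W$, it is the average mass of $T$ on
the linear discs of radius $r$ centered at $W$. Let $M(u,r)$ denote the mean
of a function $u$ on the sphere $|Z|=r$. If $T=\ddc u$ in the chart, Jensen's
formula reads
\begin{equation}\label{jensen}
M(u,1)-M(u,r)=2J_T(W,r).
\end{equation}

%%%%%%%%%%%%%%%%%%
\section{The sectional genus of the iterates}\label{s-genus}

In this section $P:\PP^n\merto\PP^n$ is dominant, and we prove the first
assertion of Theorem~\ref{th2}. Fix $k$. Let $p_0:X_k\to\PP^n$ be a birational
morphism from a projective manifold such that the maps $p_i=P_i\circ p_0$,
$0\le i\le k$, are holomorphic. We take $p_0$ to be an isomorphism over the
set where $P_1,\dots,P_k$ are all holomorphic. Let $H_i$ be the pull-back of
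the hyperplane class by $p_i$, and put
$$e_i=H_0^{\,q}\cdot H_i\cdot H_k^{\ell-1},\qquad0\le i\le k.$$
Thus $e_0=\delta_{\ell-1}(P_k)$ and $e_k=\delta_\ell(P_k)$.

We also fix a homogeneous polynomial $\sigma\not\equiv0$ on $\PP^n$, with norm
$|\sigma|\le1$, such that $P$ is locally biholomorphic where $\sigma\ne0$ and
\begin{equation}\label{sigma}
\|(dP)^{-1}\|\le C/|\sigma|.
\end{equation}
Since $(dP)^{-1}=d\pi_1\circ(d\pi_2)^{-1}$, we may take a high power of any
polynomial vanishing on the images under $\pi_1$ of the critical sets of
$\pi_1$ and $\pi_2$.

\begin{lemma}\label{genus}
We have $g_\ell(P_k)\le C(e_0+\dots+e_k)$, with $C$ independent of $k$.
\end{lemma}

\begin{proof}
Take $L,V$ generic. Then $Y=p_k^{-1}(V)$ is smooth of dimension $q+1$, and
none of the $\sigma\circ p_i$ vanishes identically on the curve
$\Gamma=Y\cap p_0^{-1}(L)$. Let $\mathcal J$ be the restriction to $\Gamma$ of
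the Jacobian determinant of $p_k:Y\to V$. For $z\in\Gamma$, put
$\nu(z)=\sum_{i<k}\ord_z(\sigma\circ p_i|_\Gamma)$. We claim that
\begin{equation}\label{order}
\ord_z\mathcal J\le(q+2)\,\nu(z).
\end{equation}
If $\nu(z)=0$, then $p_k$ is locally biholomorphic at $z$, and
$\mathcal J(z)\ne0$. Otherwise let $i$ be the first index with
$\sigma(p_i(z))=0$, and let $t$ be a coordinate on $\Gamma$ centered at $z$.
Since $P_i$ is holomorphic at $p_0(z)$, the difference $p_0(t)-p_0(z)$
vanishes to order at most $\ord_z(\sigma\circ p_i|_\Gamma)\le\nu(z)$. So for
some affine coordinate $h_0$, the derivative of $h_0\circ p_0$ along $\Gamma$
vanishes to order less than $\nu(z)$. If $h_1,\dots,h_q$ are affine equations
of $L$, the differentials of $h_1\circ p_0,\dots,h_q\circ p_0$ form a frame of
the conormal bundle of $\Gamma$ in $Y$. Hence along $\Gamma$,
$$\left\|\textstyle\bigwedge^{q+1}d(p_0|_Y)\right\|\ge c\,|t|^{\nu(z)}$$
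for some $c>0$. By (\ref{sigma}), for small $t\ne0$ the differential of $P_k$
at $p_0(t)$ multiplies all lengths by at least $c'|t|^{\nu(z)}$, with $c'>0$.
This proves (\ref{order}).

The line bundle of which $\mathcal J$ is a section has degree
$K_Y\cdot\Gamma+(q+2)e_k$. By adjunction and (\ref{order}),
$$2g_\ell(P_k)-2=K_Y\cdot\Gamma+qe_0\le(q+2)(\deg\sigma)\sum_{i<k}e_i+qe_0.
\qedhere$$
\end{proof}

\begin{lemma}\label{sum}
If $\lambda_\ell>\lambda_{\ell-1}$, then $e_0+\dots+e_k\le Ce_k$, with $C$
independent of $k$.
\end{lemma}

\begin{proof}
We first derive a recursive inequality by the method of \cite{Xi}. The degrees
$\delta_j$ are submultiplicative \cite[\S4]{RS}, so
$\delta_j(P_h)\ge\lambda_j^h$ for all $h$. By the Khovanskii--Teissier
inequalities \cite[\S1.6]{La}, the ratios $\mu_j=\lambda_j/\lambda_{j-1}$ are
nonincreasing. Put $\mu_{n+1}=0$ and $\mu=\mu_\ell>1$, let $r$ be the last
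index with $\mu_r=\mu$, and choose
$$\max(1,\mu_{r+1})<\theta<\theta'<\mu.$$
For a large integer $h$, let $t=(\theta\mu)^h$ and $b=(\theta')^h$, and
consider the nef class $A=H_{2h}+tH_0$ on $X_{2h}$.

For $0\le j\le n-1$ we have
$$H_0^{n-1-j}\cdot H_h\cdot H_{2h}^{\,j}\le\delta_j(P_h)\,\delta_{j+1}(P_h).$$
Indeed, as in \cite[\S4]{RS}, we average $\omega\wedge P_h^*\omega^j$ over
automorphisms tending to the identity. This gives smooth closed positive forms
cohomologous to $\delta_j(P_h)\omega^{j+1}$, which converge to
$\omega\wedge P_h^*\omega^j$ pointwise on a Zariski open set. We pull them
back by $P_h$ and apply Fatou's lemma. It follows that
$$A^{n-1}\cdot H_h\le e^{o(h)}\max_{0\le j\le n-1}
\left[(\theta\mu)^{n-1-j}\lambda_j\lambda_{j+1}\right]^h.$$
The ratio of the $j$-th bracket to the preceding one is
$\mu_j\mu_{j+1}/(\theta\mu)$, so the maximum occurs at $j=r-1$. On the other
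hand,
$A^n\ge t^{n-r}\delta_r(P_{2h})\ge[(\theta\mu)^{n-r}\lambda_r^2]^h$. Hence
$A^n/(A^{n-1}\cdot H_h)\ge\mu^he^{-o(h)}$, and we can fix $h$ so that
$$A^n>n\,(b+t/b)\,A^{n-1}\cdot H_h.$$
Siu's criterion \cite[Th.~2.2.15]{La} states that a difference $A-A'$ of nef
classes is big if $A^n>nA^{n-1}\cdot A'$. So $A-(b+t/b)H_h$ is big. We pull it
back by $P_i$ to a common model and intersect with the product of nef classes
$H_0^{\,q}\cdot H_k^{\ell-1}$. The result is
\begin{equation}\label{recursion}
e_{i+2h}-b\,e_{i+h}\ge\frac tb\,(e_{i+h}-b\,e_i),\qquad0\le i\le k-2h.
\end{equation}

Now let $i$ run over the progression $i_0,i_0+h,\dots,k$, where $0\le i_0<h$.
By (\ref{recursion}), once $e_{i+h}\ge be_i$ holds, it continues to hold.
Before that point we have $e_{i_0+jh}\le b^je_{i_0}$, and after it we have
$e_{k-jh}\le b^{-j}e_k$. Moreover, $e_{i+1}\le\delta_1(P)e_i$ for every $i$,
because $\delta_1(P)H_i-H_{i+1}$ is effective. Therefore
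$$e_0+\dots+e_k\le C\left((\theta')^ke_0+e_k\right).$$
Finally, $\theta'\lambda_{\ell-1}<\lambda_\ell$ gives
$(\theta')^ke_0\le C\lambda_\ell^k\le Ce_k$.
\end{proof}

The two lemmas together show that $\gamma_\ell(P_k)\le C\delta_\ell(P_k)$ when
$\lambda_\ell>\lambda_{\ell-1}$.

%%%%%%%%%%%%%%%%%%
\section{The second main theorem}\label{s-smt}

We return to an arbitrary mapping $P:\PP^n\merto\PP^m$, and we omit $P$ from
the notation for its degrees. Theorem~\ref{th1} follows from two propositions.
The first bounds $\Delta_P(W)$ in terms of an arbitrary radius $r$, and the
second chooses the radius.

\begin{proposition}\label{local}
There are closed positive $(1,1)$-currents $B$ and $\Theta$ on $\G$, with
$\deg B\le2\gamma_\ell$ and $\deg\Theta=\delta_{\ell-1}$, such that for
generic $W$ and all $0<r\le1$,
$$\Delta_P(W)\le C\left[n_B(W,r)+J_\Theta(W,r)+\delta_{\ell-1}\right].$$
\end{proposition}

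\begin{proposition}\label{radius}
There are constants $N_0,C$, depending only on $\G$, with the following
property. Let $T$ be a closed positive $(1,1)$-current on $\G$ of degree at
most $1$, and let $N\ge N_0$. Then there is a normalized form $s$ of degree
$N$ such that, whenever $s(W)\ne0$, some $r\in(0,1]$ satisfies
$$n_T(W,r)\le\frac CN,\qquad
J_T(W,r)\le C\left(1+\frac1N\log\frac1{|s(W)|}\right).$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th1} (assuming the propositions)]
If $N<N_0$, any $s$ will do, since $\Delta_P\le C\gamma_\ell$. Otherwise we
apply Proposition~\ref{radius} to
$T=B/(4\gamma_\ell)+\Theta/(2\delta_{\ell-1})$ and use the resulting radius in
Proposition~\ref{local}. This gives the inequality for generic $W$. It extends
to all admissible $W$ because $\Delta_P$ is lower semicontinuous.
\end{proof}

For Proposition~\ref{local} we need two lemmas. In the first, $L$ runs over
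the $\ell$-planes of $\PP^n$.

\begin{lemma}\label{slices}
For every real $(q,q)$-form $\phi$ of class $\mathcal C^2$ on $\PP^n$ there
are real functions $\phi_L$ on $L$, depending continuously on $L$, such that
$\|\phi_L\|_{\mathcal C^2}\le C\|\phi\|_{\mathcal C^2}$ and
$$\int_S\phi=\int\Big(\sum_{z\in S\cap L}\phi_L(z)\Big)\,dL$$
for every subvariety $S\subset\PP^n$ of pure dimension $q$.
\end{lemma}

\begin{proof}
Let $\mathrm{pr}_1,\mathrm{pr}_2$ be the projections of the flag manifold
$\{(z,L):z\in L\}$. Let $\Omega_{z,L}$ be the volume element of
$T_z\PP^n/T_zL$, regarded as a $(q,q)$-covector at $z$. For a function $f$ on
the flag manifold, the fiber integral $\mathrm{pr}_{1*}(f\,\mathrm{pr}_2^*dL)$
is a $(q,q)$-form. By unitary invariance, its value at $z$ is a fixed positive
multiple of the average of $f(z,L)\Omega_{z,L}$ over $L\ni z$.

The $\Omega_{z,L}$ span the real $(q,q)$-covectors at $z$. So the choice
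$f=\langle\psi(z),\Omega_{z,L}\rangle$ produces a form $\mathcal A\psi$, where
$\mathcal A$ is a smooth positive definite bundle endomorphism. We put
$\phi_L(z)=\langle\mathcal A^{-1}\phi(z),\Omega_{z,L}\rangle$. Both sides of
the formula are then equal to the integral of $\phi_L(z)\,\mathrm{pr}_2^*dL$
over $\mathrm{pr}_1^{-1}(S)$.
\end{proof}

\begin{lemma}\label{disc}
Let $h$ be a holomorphic map from the disc $|t|<r$ to $\PP^\ell$, and let $f$
be a $\mathcal C^2$ function on $\PP^\ell$. Then $f(h(0))$ differs from the
mean of $f\circ h$ on $|t|=r/2$ by at most
$C\|f\|_{\mathcal C^2}\int h^*\omega$.
\end{lemma}

\begin{proof}
We may assume that $r=1$ and that the area $a=\int h^*\omega$ is smaller than
a fixed constant. By the area--diameter inequality of \cite[Appendix]{BD} (see
also \cite[Lemme~3.6]{Di1}), the image of $|t|<3/4$ has diameter at most
$C\sqrt a$. Cauchy's estimate gives $|h'|^2\le Ca$ for $|t|\le1/2$. Hence the
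Laplacian of $f\circ h$ is bounded there by $C\|f\|_{\mathcal C^2}\,a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
For generic $L$, the incidence variety
$$I_L=\{(y,W)\in\pi_1^{-1}(L)\times\G:\ \pi_2(y)\in W\}$$
is a projective manifold of dimension $D$, and the projection $\Pi_L:I_L\to\G$
is generically finite of degree $\delta_\ell$. Let $B_L$ be the push-forward
of the ramification divisor of $\Pi_L$, and let
$\Theta_L=\Pi_{L*}\pi_1^*\omega$. A generic line of $\G$ is a pencil of
hyperplanes in a generic subspace $V$ of codimension $\ell-1$. The base of the
pencil misses $\pi_2(\pi_1^{-1}(L))$, so the pre-image of the line in $I_L$ is
the curve (\ref{curve}). Hence $\deg\Theta_L=\delta_{\ell-1}$, and by the
Riemann--Hurwitz formula $\deg B_L=2g_\ell-2+2\delta_\ell$. We put
$$B=\int[B_L]\,dL,\qquad\Theta=\int\Theta_L\,dL.$$

Let $\phi$ be a real test form with $\|\phi\|_{\mathcal C^2}\le1$, and set
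$$u(W)=(P^*[W],\phi),\qquad
u_L(W)=\sum_{(y,W)\in I_L}\phi_L(\pi_1(y)).$$
By Lemma~\ref{slices}, $u=\int u_L\,dL$ at generic points. Since
$u_L=\Pi_{L*}(\phi_L\circ\pi_1)$, we have $\pm\ddc u_L\le C\Theta_L$, and so
\begin{equation}\label{dsh}
\pm\ddc u\le C\Theta.
\end{equation}

A generic $W$ is a regular value of $\Pi_L$ for almost every $L$; this
condition does not involve $\phi$. Fix such $W$ and $L$, and work in the chart
centered at $W$. Almost every line through the origin is transverse to
$\Pi_L$, by Sard's theorem, and misses the set of codimension at least $2$
over which $\Pi_L$ has infinite fibers. Over the disc of radius $r$ in such a
line, $\Pi_L$ is a branched covering by a smooth curve. Its total ramification
$\beta$ is the number of points of $B_L$ in the disc, counted with
multiplicity.

A connected component of this covering of degree $e\ge2$ has ramification at
least $e-1\ge e/2$. So these components contain at most $2\beta$ sheets in
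all, and they contribute at most $C\beta$ to $|u_L|$ at each point of the
disc. The remaining components are graphs over the disc. Composing them with
$\pi_1$, we get holomorphic discs in $L$ whose total area is at most the mass
of $\Theta_L$ on the disc. We apply Lemma~\ref{disc} to each of them and
average over the lines, obtaining
$$|u_L(W)-M(u_L,r/2)|\le C\left[n_{B_L}(W,r)+n_{\Theta_L}(W,r)\right].$$
Integration over $L$ gives
\begin{equation}\label{small}
|u(W)-M(u,r/2)|\le C\left[n_B(W,r)+\delta_{\ell-1}\right].
\end{equation}

It remains to compare $M(u,r/2)$ with the mean $\bar u=(P^*\omega^\ell,\phi)$
of $u$ over $\G$. By (\ref{dsh}), the Laplacian of $u$ has mass at most
$C\delta_{\ell-1}$, so Green's formula gives
$\|u-\bar u\|_{L^1(\G)}\le C\delta_{\ell-1}$. Hence
$|M(u,t)-\bar u|\le C\delta_{\ell-1}$ for some $t\in[1/2,1]$. The spherical
means of $u$ are continuous in the radius, because $u$ is bounded and is
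continuous off a subvariety. By (\ref{dsh}) and Jensen's formula,
$$|M(u,r/2)-M(u,t)|\le CJ_\Theta(W,r/2)\le
C\left[J_\Theta(W,r)+\delta_{\ell-1}\right].$$
Together with (\ref{small}), this proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{radius}]
Adding a multiple of $\omega_\G$, we may assume that $T=\omega_\G+\ddc\tau$,
where $\max\tau=\tau(W_0)=0$. There is an integer $c\ge1$, depending only on
$\G$, such that for every integer $p\ge1$ some section $s$ of
$\mathcal O_\G(p+c)$ satisfies
\begin{equation}\label{ot}
|s(W_0)|=1,\qquad\int_\G|s|^2e^{-p\tau}\le C.
\end{equation}
We recall the standard construction \cite{De}. In the chart centered at $W_0$,
the Ohsawa--Takegoshi theorem \cite{OT} gives a holomorphic function $h$ on
the unit ball with $h(0)=1$ and $\int|h|^2e^{-p(\tau+\varrho)}\le C$. Let
$\chi$ be a fixed cut-off function in the ball, equal to $1$ near $0$, and
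choose $c$ so that $c\,\omega_\G+D\,\ddc(\chi\log|Z|^2)\ge\omega_\G$. Since
$K_\G^{-1}$ is positive, H\"ormander's estimate with the weight
$p\tau+D\chi\log|Z|^2$ solves $\bar\partial v=h\,\bar\partial\chi$ in
$\mathcal O_\G(p+c)$ with weighted norm at most $C$. The weight forces
$v(W_0)=0$, and $s=\chi h-v$ satisfies (\ref{ot}).

We take $N_0=2c$ and $p=N-c\ge N/2$. In the chart centered at an arbitrary
$W$, write $|s|^2=|f|^2e^{-N\varrho}$ with $f$ holomorphic, and let
$\psi=\tau+\varrho$. Then $\ddc\psi=T$, and on the closed unit ball we have
$\psi\le C$ and $\int|f|^2e^{-p\psi}\le C$. We apply the sub-mean value
inequality on the ball of radius $r$ to
$\log|f|^2=\log(|f|^2e^{-p\psi})+p\psi$. By the concavity of the logarithm,
$$\log|s(W)|^2\le\log(Cr^{-2D})+p\,M(\psi,r).$$
Since $M(\psi,r)\le C-2J_T(W,r)$ by (\ref{jensen}), we obtain
\begin{equation}\label{balance}
p\,J_T(W,r)\le Cp+D\log\frac1r+\log\frac1{|s(W)|}.
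\end{equation}

Suppose that $s(W)\ne0$. Consider the numbers $r\in(0,1]$ such that
$n_T(W,t)>2D/p$ for all $t\in(r,1]$; the number $1$ is one of them. For these
$r$ we have $D\log(1/r)\le\frac p2J_T(W,r)$, so (\ref{balance}) yields
$$\frac{2D}p\log\frac1r\le J_T(W,r)\le2C+\frac2p\log\frac1{|s(W)|}.$$
In particular there is a least such $r$, and it is positive. For this $r$ we
have $n_T(W,r)\le2D/p$, by monotonicity and left-continuity. Finally, we divide
$s$ by $\max|s|\ge1$, which only increases $\log(1/|s|)$.
\end{proof}

%%%%%%%%%%%%%%%%%%
\section{Description of the exceptional set}\label{s-exceptional}

We first check that Theorem~\ref{th1} contains the theorem of \cite{RS}.
Suppose that $c_k=\delta_{\ell-1}(P_k)/a_k$ is summable. Choose
$N_k>\gamma_\ell(P_k)$, let $s_k$ be the corresponding forms, and put
$\psi_k=N_k^{-1}\log|s_k|^2$. Then
$$\Delta_{P_k}(W)/a_k\le Cc_k\,(1-\psi_k(W)).$$
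The functions $\psi_k$ satisfy $\ddc\psi_k\ge-\omega_\G$ and $\max\psi_k=0$,
so they are bounded in $L^1$. Hence $\sum c_k\psi_k$ is
quasi-plurisubharmonic, and the right-hand side tends to $0$ off its polar
set.

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $s_{k,N}$ be the form given by Theorem~\ref{th1} for $P_k$ and $N$. The
normalized forms of degree $N$ form a compact set. By a diagonal argument, we
pass to a subsequence along which $s_{k,N}$ tends to a normalized form $s_N$
for every $N$. Let $Z_N=\{s_N=0\}$. If $W\notin Z_N$, then $\log|s_{k,N}(W)|$
has a finite limit, and the estimate follows. The last assertion holds for all
admissible $W\notin\bigcup Z_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The bound on $\gamma_\ell(P_k)$ was proved in Section~\ref{s-genus}. If
$|s(W)|\ge e^{N-\rho_k}$, then $1+N^{-1}\log(1/|s(W)|)\le\rho_k/N$, so (i)
follows from Theorem~\ref{th1}. Statements (ii) and (iii) follow from
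Corollary~\ref{cor1}, with $a_k$ a constant multiple of $\delta_\ell(P_k)$.

For (iv) we combine Lemma~\ref{sum} with a volume estimate in the manner of
\cite{Gu1}. Write $d_k=\delta_1(P_k)$. For $\ell=1$ the lemma says that
\begin{equation}\label{geometric}
d_0+\dots+d_k\le Cd_k.
\end{equation}
Thus these partial sums grow at least geometrically from each step to the
next, and $d_{k-j}\le C\vartheta^jd_k$ for some $\vartheta<1$.

If $\ddc\psi\ge-\omega$, then $|\int(\psi\circ P-\psi)\,\omega^n|\le C$. To
see this, normalize $\max\psi=0$; then $\psi$ and $\psi\circ\pi_2$ lie in
$L^1$-bounded families of quasi-plurisubharmonic functions on $\PP^n$ and on
$X$. The function $v_i=\log|\sigma\circ P_i|^2$ is $d_i\deg\sigma$ times a
difference of two such functions $\psi$. So
$|\int(v_{i+1}-v_i)\,\omega^n|\le Cd_i$, and (\ref{geometric}) gives
$|\int v_i\,\omega^n|\le Cd_i$. Write $P_i^*\omega^n=\mathcal J_i\,\omega^n$.
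By (\ref{sigma}), the chain rule and (\ref{geometric}) again,
$$-\int\log\mathcal J_i\ \omega^n\le Cd_i.$$

For a hyperplane $W$ defined by a linear form $w$ of norm one, let
$\Lambda(z)=\log(|z|^2/|w(z)|^2)\ge0$. Then
$\ddc(\Lambda\circ P_k)=P_k^*\omega-P_k^*[W]$, so
$\Delta_{P_k}(W)\le C\int\Lambda\circ P_k\ \omega^n$. If $W$ is very general,
then by Bertini's theorem the divisor $p_j^*W$ on $X_j$ is smooth and reduced
for every $j$. Hence
$I_j=\int e^{\frac12\Lambda\circ P_j}\omega^n$ is finite. With $i=k-j$, the
change of variables formula gives
$\int\mathcal J_i\,e^{\frac12\Lambda\circ P_k}\omega^n=\lambda_n^iI_j$. By the
concavity of the logarithm,
$$\frac12\int\Lambda\circ P_k\ \omega^n\le\log I_j+i\log\lambda_n+Cd_i
\le\log I_j+C\vartheta^jd_k,$$
where we used $i\le Cd_i$. We divide by $d_k$, let $k\to\infty$, and then let
$j\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%
\section{Iterates with a transcendental exceptional set}\label{s-counter}

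In this section we prove Theorem~\ref{th3}, so $\ell\ge2$ and $q\ge3$. We use
a family of plane birational mappings whose degree growth drops at a dense set
of parameters. Near such a parameter, most of the orbits which account for the
degree pass extremely close to two prescribed points. We place the poles of an
additive cocycle near these points. The orbits are then thrown towards
infinity in a direction which we can choose freely, and a category argument
makes this happen for a dense set of directions.

Let $\alpha=(3+4\sqrt{-1})/5$. It has modulus one and is not a root of unity.
For $b\ne1$, consider the birational mapping
$$f_b(x,y)=(\alpha x+y',\,y'),\qquad y'=y\,\frac{x-1}{x-b},$$
with homogeneous lift
$$\hat f_b(x,y,t)=\big(\alpha x(x-bt)+y(x-t),\ y(x-t),\ t(x-bt)\big).$$
Put $o=[0:1:0]$ and $A_j=(\alpha^j,0)$. The indeterminacy sets of $f_b$ and
$f_b^{-1}$ are
$$I^+=\{(b,0),\,o\},\qquad I^-=\{A_1,\,[1:1:0]\}.$$
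The lines $y=0$ and $t=0$ are invariant. The mapping acts on them by
$x\mapsto\alpha x$ and by $x/y\mapsto\alpha x/y+1$ respectively.

We call $z=(z_0,\dots,z_k)\in(\PP^2)^{k+1}$ a {\it chain} of $f_b$ if
$z_{i+1}=f_b(z_i)$ whenever $z_i\notin I^+$, and $z_i=f_b^{-1}(z_{i+1})$
whenever $z_{i+1}\notin I^-$. Suppose that $z_0$ lies on a line $y=\zeta t$
with $\zeta\ne0$. This line meets the two invariant lines only at the fixed
point $[1:0:0]$. Following the chain along the invariant lines, and using
$1+\alpha+\dots+\alpha^j\ne0$, we see that:
\begin{itemize}
\item[(a)] no $z_i$ equals $o$;
\item[(b)] if $b$ is not a power of $\alpha$, no $z_i$ lies in $I^+$;
\item[(c)] if $b=\alpha^r$ with $r\ge1$, and $z_k\notin\{A_1,\dots,A_r\}$, then
these $r$ points occur in $z$ only in complete blocks $A_1,A_2,\dots,A_r$.
\end{itemize}

Let $\mathcal P$ be the space of parameters $(b,b_1,b_2,\kappa)\in\C^4$ with
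$|b|=|b_1|=|b_2|=1$ and $b\ne1$. Put $h_j(x,y)=b_j/(x+\kappa y-b_j)$ for
$j=1,2$, and define birational mappings of $\C^{q+1}$ by
\begin{align*}
F(x,y,u_1,\dots,u_{q-1})&=\big(f_b(x,y),\ u_1+h_1(x,y),\ u_2+h_2(x,y),\
u_3,\dots,u_{q-1}\big),\\
\Psi(x,y,u_1,\dots,u_{q-1})&=(x,v),\qquad
v=\frac1{u_2}\,(u_1,\,1,\,y,\,u_3,\dots,u_{q-1})\in\C^q.
\end{align*}
Our mapping of $\PP^n$ is given in affine coordinates
$(x,v,w)\in\C\times\C^q\times\C^{\ell-1}$ by
$$P(x,v,w)=\big(\Psi F\Psi^{-1}(x,v),\ w_1^2,\dots,w_{\ell-1}^2\big).$$
It is dominant. The $k$-th iterate of $F$ replaces $u_j$ by
$u_j+\sum_{i<k}h_j\circ f_b^i$ for $j=1,2$. Hence $\delta_1(P_k)=O(2^k)$, and
\begin{equation}\label{upper}
\delta_j(P_k)\le\delta_1(P_k)^j=O(2^{jk}).
\end{equation}

The subspaces $W=\{x=\xi(v),\ w=\eta(v)\}$, with $\xi$ and $\eta$ affine, form
a chart of $\G(\ell,n)$. Let $\mathcal M$ be the set of those for which
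$\eta_1(v_1,0,\dots,0)$ is nonconstant and vanishes at a real number
$v_1=c\ne0$. This is a smooth real hypersurface. For $W\in\mathcal M$ we write
$v_*=(c,0,\dots,0)$ and $\xi_*=\xi(v_*)$.

Put $R=8^4$ and
$$\mathcal D=\{(x,w):\ |x|<R,\ |w_1|<1/2,\ |w_j|<2\mbox{ for }j\ge2\}.$$
For fixed $v$, let $\nu_k(v)$ be the number of isolated solutions
$(x,w)\in\mathcal D$ of $P_k(x,v,w)\in W$, counted with multiplicity, at which
the evaluation of $\Psi\circ F^k\circ\Psi^{-1}$ involves no division by zero.
Such solutions persist under perturbation, so $\nu_k$ is lower semicontinuous
in $v$, in $W$ and in the parameters. Fix a smooth probability measure
$\chi(v)\,dv$ with compact support in $\{|v_3|<|v_2|\}$. By Fatou's lemma,
$\mathcal N_k=\int\nu_k\,\chi\,dv$ is lower semicontinuous on
$\mathcal P\times\mathcal M$.

\begin{lemma}\label{dense}
For every $k_0$, the open set
$\bigcup_{k\ge k_0}\{\mathcal N_k>2^{\ell k}/4\}$ is dense in
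$\mathcal P\times\mathcal M$.
\end{lemma}

\begin{proof}
Every nonempty open set contains a point at which
$(b,b_1,b_2)=(\alpha^r,\alpha^{r_1},\alpha^{r_2})$ with $1\le r_1<r_2<r$, the
numbers $\kappa$ and $\xi_*$ are algebraically independent over $\Q$, and
$|\xi_*|\ne1$. We keep $\kappa$ and $W$ fixed, and we write $b_0=\alpha^r$.

The $r$-th iterate of $f_{b_0}$ contracts the line $x=1$ to $A_r\in I^+$. So
$\deg f_{b_0}^{r+1}<2^{r+1}$, and therefore $\deg f_{b_0}^k=o(2^k)$. Fix
$k\ge k_0$ so large that $\deg f_{b_0}^k\le2^k/4$, and that $1+|\xi_*|$ and
all the $|\eta_j(v_*)|$ are less than $2^{2^k}$. We perturb the parameters by
taking
$$b_1=\alpha^{r_1}e^{\sqrt{-1}\,\epsilon},\qquad
b_2=\alpha^{r_2}e^{\sqrt{-1}\,c\epsilon},$$
where $\epsilon$ runs through a positive sequence tending to $0$. We let $b$
tend to $b_0$ through a sequence of points of the unit circle which are not
powers of $\alpha$. By Fatou's lemma, applied twice, it is enough to prove
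that
\begin{equation}\label{goal}
\liminf_{\epsilon\to0}\ \liminf_{b\to b_0}\ \nu_k(v)\ge2^{\ell k}/2
\end{equation}
for almost every $v$ in the support of $\chi$. Fixing $v$ amounts to fixing
the initial values of $u_1,\dots,u_{q-1}$ and of $y=\zeta=v_3/v_2$. We have
$|\zeta|<1$, and we may assume that $\zeta,\xi_*,\kappa$ are algebraically
independent. Let $\mathbb K\subset\C$ be the algebraic closure of $\Q(\zeta)$.

\smallskip{\it Step 1: Captured points.}
Write $\hat f_b^k(x,\zeta,1)=(\hat x,\hat y,\hat t)$ and
$Q_b(x)=\hat x-\xi_*\hat t$. Since $\hat f_b^k(1,0,0)=(\alpha^{2^k-1},0,0)$,
the polynomial $Q_b$ has degree $2^k$ and a leading coefficient of modulus
one. In the maximum norm $\|\hat f_b(\cdot)\|\le4\|\cdot\|^2$, so
$|Q_b|\le8^{2^k}$ on $|x|=1$. By Jensen's formula, at most $2^k/4$ roots of
$Q_b$ have modulus at least $R$.

The components of $\hat f_{b_0}^k$ have a common factor $E$ with algebraic
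coefficients and of degree at least $\frac34\,2^k$, and $E(1,0,0)\ne0$. Call
$(x,\zeta)$ a {\it captured point} if $E(x,\zeta,1)=0$ and $|x|<R$. The
captured points are defined over $\mathbb K$, and they account for at least
$2^k/2$ roots of $Q_{b_0}$, counted with multiplicity. The orbit of a captured
point under $f_{b_0}$ reaches $I^+$ before time $k$. By (a), it does so at
$A_r$.

\smallskip{\it Step 2: The limit curve.}
Let $z^b(x)\in(\PP^2)^{k+1}$ be the orbit of $(x,\zeta)$ under $f_b$. The
image of the rational map $(b,x)\mapsto(b,z^b(x))$ has as its closure an
irreducible surface in $\C\times(\PP^2)^{k+1}$. Let $\Gamma$ be the fiber of
this surface over $b_0$. It is a curve defined over $\mathbb K$, and it
contains all limit points of orbits $z^b(x)$ as $b\to b_0$. Since
$f_b^{\pm1}\to f_{b_0}^{\pm1}$ locally uniformly off $I^\pm$, the points of
$\Gamma$ are chains of $f_{b_0}$ starting on the line $y=\zeta t$.

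Let $\mathbf x(z)\in\PP^1$ be the $x$-coordinate of $z_k$. By (a), it is
holomorphic near $\Gamma$. As $\xi_*\notin\mathbb K$, the set
$S=\{z\in\Gamma:\mathbf x(z)=\xi_*\}$ is finite. Its points are algebraic over
$\mathbb K(\xi_*)$, and none of them is defined over $\mathbb K$. This has two
consequences for $z\in S$. First, $z$ lies on only one component of $\Gamma$,
and if $z_i$ is defined over $\mathbb K$, then the $i$-th entry is constant on
that component. Second, since $\kappa$ is transcendental over
$\mathbb K(\xi_*)$, the point $z_i$ can lie on the line
$L_j=\{x+\kappa y=\alpha^{r_j}t\}$ only if $z_i=A_{r_j}$.

We can therefore choose a closed disc $U$ with center $\xi_*$ and radius
$\rho>0$, disjoint from the unit circle, such that the compact set
$K=\{z\in\Gamma:\mathbf x(z)\in U\}$ has the following properties. For every
$i$ and for $j=1,2$, the set $\{z\in K:z_i=A_{r_j}\}$ is open and closed in
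$K$, and $z_i\notin L_j$ on its complement. The set $K'$ of those $z\in K$ for
which $z_0$ is captured is also open and closed in $K$. By Step~1 and (c),
each $z\in K'$ visits $A_{r_1}$ and $A_{r_2}$ the same number $\iota(z)\ge1$
of times, always before time $k$.

\smallskip{\it Step 3: The cocycle.}
For $j=1,2$, put $u_j'(z)=u_j+\sum_{i<k}h_j(z_i)$. As $\epsilon\to0$, the polar
line of $h_j$ tends to $L_j$. So the terms with $z_i\ne A_{r_j}$ stay bounded
uniformly on $K'$, while
$$h_1(A_{r_1})=\frac{\sqrt{-1}}{\epsilon}+O(1),\qquad
h_2(A_{r_2})=\frac{\sqrt{-1}}{c\,\epsilon}+O(1).$$
Each of these two values occurs $\iota(z)$ times. Hence $u_2'\to\infty$ and
$u_1'/u_2'\to c$ uniformly on $K'$. By (a), the point $z_k$ stays in a compact
subset of $\C^2$ for $z\in K'$, so its $y$-coordinate $\mathbf y(z)$ is
bounded. Therefore
$$v'(z)=\frac1{u_2'(z)}\big(u_1'(z),\,1,\,\mathbf y(z),\,u_3,\dots,u_{q-1}\big)
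\longrightarrow v_*$$
uniformly on $K'$. Since $\eta_1(v_*)=0$, for every sufficiently small
$\epsilon$ we have on $K'$
\begin{equation}\label{close}
|\xi(v')-\xi_*|<\rho,\qquad|\eta_1(v')|<2^{-2^k},\qquad
|\eta_j(v')|<2^{2^k}\quad(j\ge2).
\end{equation}
Fix such an $\epsilon$. Choose disjoint open neighborhoods $O'$ of $K'$ and
$O''$ of $K\setminus K'$ in $(\PP^2)^{k+1}$. We take $O'$ so small that on it
all the $h_j(z_i)$ are finite, $u_2'\ne0$, $z_k\in\C^2$,
$z_0\in\{|x|<R\}\subset\C^2$, and (\ref{close}) holds.

\smallskip{\it Step 4: Counting solutions.}
Let $b$ be a term of our sequence close to $b_0$. By (a) and (b), the orbit
$z^b(x)$ is defined for every $x$, and the rational function
$\mathbf x(z^b(x))-\xi_*$ has the same zeros as $Q_b$, with the same
multiplicities. It has a pole at $x=\infty$. Every orbit $z^b(x)$ with
$\mathbf x(z^b(x))\in U$ lies in $O'\cup O''$. Thus
$$\Omega=\{x\in\C:\ \mathbf x(z^b(x))\in U,\ z^b(x)\in O'\}$$
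is compact, and $|\mathbf x(z^b(x))-\xi_*|=\rho$ on its boundary. At least
$2^k/2$ roots of $Q_b$ tend to captured points as $b\to b_0$. Their orbits
accumulate only on $K'$, so these roots lie in $\Omega$ when $b$ is close to
$b_0$. By (\ref{close}) and Rouch\'e's theorem, the equation
$$\mathbf x(z^b(x))=\xi\big(v'(z^b(x))\big)$$
has at least $2^k/2$ solutions in $\Omega$, counted with multiplicity.

For each of them, the equations $w_j^{2^k}=\eta_j(v'(z^b(x)))$ have
$2^{(\ell-1)k}$ solutions, and $(x,w)\in\mathcal D$ by (\ref{close}). These
are isolated solutions of $P_k(x,v,w)\in W$. Since $z_k\in\C^2$ and the line
at infinity is invariant, the whole orbit lies in $\C^2$ and avoids the line
$x=b$ before time $k$. So no division by zero occurs, and (\ref{goal}) is
proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
By Lemma~\ref{dense}, the inequality $\mathcal N_k>2^{\ell k}/4$ holds for
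infinitely many $k$ on a residual subset of $\mathcal P\times\mathcal M$. By
the Kuratowski--Ulam theorem \cite[Ch.~15]{Ox}, we can fix the parameters so
that this is the case for all $W$ in a residual subset $\mathcal M'$ of
$\mathcal M$. A proper algebraic subvariety of $\G$ has real codimension at
least $2$, so it meets $\mathcal M$ in a closed nowhere dense set. Hence we
may assume that all $W\in\mathcal M'$ are admissible, and no countable union
of proper subvarieties contains $\mathcal M'$.

Let $\chi_0(x,w)$ be a smooth function with values in $[0,1]$, equal to $1$ on
$\mathcal D$, with compact support in $\{|w_1|<3/4\}$. Consider the positive
test form $\phi=\chi_0(x,w)\chi(v)\,dv$ of bidegree $(q,q)$. Slicing by $v$,
we find for $W\in\mathcal M'$ that
\begin{equation}\label{large}
(P_k^*[W],\phi)\ge\mathcal N_k>2^{\ell k}/4\qquad\mbox{for infinitely many }k.
\end{equation}
With (\ref{upper}), this shows that
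$\lambda_\ell=2^\ell>2^{\ell-1}\ge\lambda_{\ell-1}$.

It remains to estimate $(P_k^*\omega^\ell,\phi)$. For fixed $v$, the mapping
$P_k$ has the form $(x,w)\mapsto(\Phi(x),w')$, where $w_j'=w_j^{2^k}$ and
$\Phi$ is rational of degree $O(2^k)$. Let $\psi=\log(1+|\Phi|^2)\ge0$. Then
$$\big(\ddc\log(e^\psi+|w'|^2)\big)^\ell=\frac{\ell\,e^\psi}{e^\psi+|w'|^2}\,
\ddc\psi\wedge\big(d_{w'}d^c_{w'}\log(e^\psi+|w'|^2)\big)^{\ell-1}.$$
This is immediate at a point where $d\psi=0$, and one reduces to that case by
multiplying $w'$ by a nonvanishing holomorphic function of $x$. The last
factor gives mass at most $t^2$ to the set $\{|w_1'|<t\}$. The map
$w\mapsto w'$ has degree $2^{(\ell-1)k}$, and $\int\ddc\psi=O(2^k)$. Therefore
$$(P_k^*\omega^\ell,\phi)\le C\,2^{\ell k}\,(3/4)^{2^{k+1}}\longrightarrow0.$$
By (\ref{upper}) and (\ref{large}), the sequence
$\delta_\ell(P_k)^{-1}(P_k^*[W]-P_k^*\omega^\ell,\phi)$ does not tend to $0$
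for any $W\in\mathcal M'$.
\end{proof}

\end{document}
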